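\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Fdisj}{F_{\mathrm{disj}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ca}{\mathcal}
\newcommand{\DSP}{\textsf{2-DSP}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\mainstatement}{For every constant $c>0$, there is a randomized algorithm that decides \DSP{} in $O(m+n)$ time on undirected graphs and on DAGs with positive edge weights. It is always correct on NO instances, and errs with probability at most $n^{-c}$ on YES instances.}

\title{Detecting Two Disjoint Shortest Paths with a Single Swap}
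\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \textsf{2-Disjoint Shortest Paths (2-DSP)} problem asks whether a graph with $n$ vertices, $m$ edges, and positive edge weights has a shortest $(s_1,t_1)$-path and a shortest $(s_2,t_2)$-path with no vertex in common. Akmal, Vassilevska Williams, and Wein proved that this can be decided in randomized $O(m+n)$ time in undirected graphs and in directed acyclic graphs (DAGs). For undirected graphs, their proof classifies the ways two shortest paths can meet and uses five separate cancellation arguments.

We give a short, self-contained proof with one cancellation argument and no classification, covering undirected graphs and DAGs together. The idea is to count shared vertices and shared edges alike: in characteristic two, the requirement that this count be \emph{zero} can be replaced by the requirement that it be \emph{even}.
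\end{abstract}

\section{Introduction}
\label{sec:intro}

Two shortest paths with prescribed endpoints are easy to find one at a time, but it is much less clear how to keep them apart. An instance of \textsf{2-Disjoint Shortest Paths (2-DSP)} consists of a graph $G$ with $n$ vertices, $m$ edges, and positive edge weights, together with terminals $s_1,t_1,s_2,t_2$. The question is whether there are vertex-disjoint paths $P_1$ and $P_2$ such that each $P_i$ is a shortest $(s_i,t_i)$-path.\footnote{The variant that asks only for \emph{internally} vertex-disjoint paths reduces to this one in linear time. See Appendix~\ref{app:reductions}.}

Eilam-Tzoreff \cite{Eil98} introduced the problem and solved it on undirected graphs in $O(n^8)$ time. The bound was lowered to $O(n^7)$ in \cite{Akh20}, and to $O(mn)$ for unweighted graphs in \cite{BNRZ21}. Akmal, Vassilevska Williams, and Wein then reached linear time by an algebraic method \cite[Theorems 1 and 2]{AVW24}. This paper gives a simpler proof of their result, in the same model of computation (see Section~\ref{sec:prelim}).

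\begin{theorem}[\cite{AVW24}]
\label{thm:main}
\mainstatement
\end{theorem}

The only outside results we use are the Schwartz--Zippel lemma and linear time single-source shortest paths. The original proof uses both as well.

\subsection{Comparison with Previous Proofs}

\paragraph{The Original Proof}
We keep the plan of \cite{AVW24}, which is to evaluate a polynomial enumerating the solutions at a random point in characteristic two. The dynamic program for path polynomials, and the idea of cancelling pairs of shortest paths by exchanging subpaths, are also taken from that paper.

Most of the work in \cite[Section 4]{AVW24} goes into deriving a formula for this polynomial. Intersecting pairs are grouped by their first common vertex. In an undirected graph the two paths need not have the same first common vertex, so the pairs are further divided into ``agreeing'' and ``disagreeing'' ones, with the help of structural lemmas about the order of common vertices. Five cancellation arguments then replace the conditions defining these families with conditions on the neighbors of a common vertex.

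Our proof needs none of these families, structural lemmas, or local conditions. They are all replaced by Lemma~\ref{lem:swap}, which uses one swap. We do not claim a different algorithm: after expanding and collecting terms, the formulas of \cite{AVW24} add up to our equation~\eqref{eq:formula}. The new observation is that this sum measures the parity of the overlap of two paths, and so can be verified directly.

\paragraph{Subsequent Algorithms}
Choudhary, Kumar, and Saggi \cite{CKS26} extend the first-intersection method to general directed graphs, where it takes $O(mn\log n)$ time. Cao, Qi, and Wang \cite{CQW26} build on the circuits of \cite{AVW24} to \emph{find} the two paths in expected linear time, in DAGs and in undirected graphs with polynomially bounded integer weights. Najar and Zabokritskiy \cite{NZ26} give a deterministic linear time algorithm for planar inputs. These works extend the reach of Theorem~\ref{thm:main}, whereas our aim is to shorten its proof. We are not aware of an earlier appearance of the parity argument given here.

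\paragraph{Additional Related Work}
Cancelling intersecting paths by an involution goes back to Lindstr\"om \cite{Lin73} and Gessel and Viennot \cite{GV85}. Our way of counting the overlap comes from the classical Euler characteristic: in a forest, the number of vertices minus the number of edges is the number of components.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. The proof is in Section~\ref{sec:2dsp}, and Section~\ref{sec:conclusion} lists open problems. Appendix~\ref{app:reductions} handles paths that may meet at terminals.

\section{Preliminaries}
\label{sec:prelim}

\subsubsection*{Graph Notation and Assumptions}

The input $G=(V,E)$ is an undirected graph or a DAG, with positive weights $\ell(u,v)$ and distances $\dist(u,v)$. An \emph{element} is a vertex or an edge. \textbf{We identify a path with the set of all its elements.} Thus $|P\cap Q|$ counts both the common vertices and the common edges of $P$ and $Q$, and it is zero exactly when the paths are vertex-disjoint. A path with $r$ edges has $2r+1$ elements, so every path has odd size.

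For vertices $a,b$ of a path $P$, we write $P[a,b]$ for the subpath with ends $a$ and $b$, whichever of them comes first. Let $\ca{P}_i$ be the set of shortest $(s_i,t_i)$-paths. Subpaths of shortest paths are shortest. Since weights are positive, an $(s_i,t_i)$-walk of length $\dist(s_i,t_i)$ repeats no vertex, and so belongs to $\ca{P}_i$.

\subsubsection*{Shortest Path DAGs}

Let $G_i$ be the directed graph on $V$ that has an arc $(u,v)$ whenever an edge of $G$ can be traversed from $u$ to $v$ and
\[\dist(s_i,u)+\ell(u,v)=\dist(s_i,v)<\infty.\]
Distance from $s_i$ increases along every arc, so $G_i$ is acyclic. Every path in $\ca{P}_i$ uses only arcs of $G_i$, and conversely the length of an $(s_i,t_i)$-path in $G_i$ telescopes to $\dist(s_i,t_i)$. Hence $\ca{P}_i$ is exactly the set of $(s_i,t_i)$-paths in $G_i$.

The distances from $s_i$, and therefore $G_i$, can be computed in $O(m+n)$ time. In a DAG this takes one pass in topological order. In an undirected graph we follow \cite{AVW24} and use Thorup's theorem \cite{Tho99}: single-source distances in an undirected graph with positive word-size integer weights can be computed in linear time on a word RAM.\footnote{The algorithm uses the weights only to build $G_1$ and $G_2$. For any other representation of positive weights, it costs two single-source distance computations plus $O(m+n)$ operations.}

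\subsubsection*{Finite Fields}

All polynomials are over $\mathbb{F}=\mathbb{F}_{2^q}$, where $q=\lceil (c+1)\log_2 n\rceil$. As in \cite{AVW24}, sampling, adding, and multiplying these $O(\log n)$-bit field elements take constant time.

\begin{proposition}[Schwartz--Zippel Lemma \cite{Sch80,Zip79}]
\label{prop:sz}
A nonzero polynomial over $\mathbb{F}$ of total degree at most $d$ vanishes at a uniformly random point with probability at most $d/|\mathbb{F}|$.
\end{proposition}

\section{Technical Overview}
\label{sec:overview}

We would like to sum over the disjoint pairs in $\ca{P}_1\times\ca{P}_2$. Summing over \emph{all} pairs is easy, because the two paths are chosen independently. For the same reason, it is easy to sum over the pairs that share a given vertex or a given edge. If we add up all $1+n+m$ of these easy sums, each pair $\pair{P_1,P_2}$ is counted
\[1+|P_1\cap P_2|\]
times. Modulo two, this leaves exactly the pairs whose overlap has even size.

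The disjoint pairs are among them. In any other remaining pair the overlap is not a path, because paths have odd size. So $P_1$ and $P_2$ take different routes between their outermost common vertices. Exchanging these routes gives a second pair that uses the same edges, and the two pairs cancel. The overlap is just a set, so we never need to record the directions in which the paths pass through it.

\section{2-DSP}
\label{sec:2dsp}

Give each edge $e$ one variable $x_e$, also written $x_{uv}$ when $e$ is traversed from $u$ to $v$. For a path $P$, let $f(P)$ be the product of the variables of its edges. For $i\in\{1,2\}$ and each element $z\in V\cup E$, define
\[
F_i=\sum_{P\in\ca{P}_i}f(P),\qquad
F_{i,z}=\sum_{\substack{P\in\ca{P}_i\\ z\in P}}f(P),\qquad
\Fdisj=\sum_{\substack{\pair{P_1,P_2}\in\ca{P}_1\times\ca{P}_2\\ P_1\cap P_2=\emptyset}}f(P_1)f(P_2).
\]

\subsection{Enumerating Disjoint Pairs}

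\begin{lemma}[Even Overlaps Cancel]
\label{lem:swap}
Let $I\subseteq V\cup E$ be a nonempty set of even size, and let $\ca{S}$ be the family of pairs $\pair{P_1,P_2}\in\ca{P}_1\times\ca{P}_2$ with $P_1\cap P_2=I$. Then
\[\sum_{\pair{P_1,P_2}\in\ca{S}}f(P_1)f(P_2)=0.\]
\end{lemma}

\begin{proof}
We may assume $\ca{S}\neq\emptyset$. Then $I$ lies on a shortest path from $s_1$ and contains both ends of each of its edges. Let $a$ and $b$ be the vertices of $I$ nearest to and farthest from $s_1$. They depend only on $I$, and every pair in $\ca{S}$ satisfies $I\subseteq P_1[a,b]$.

Given $\pair{P_1,P_2}\in\ca{S}$, exchange the subpaths $P_1[a,b]$ and $P_2[a,b]$. This turns each $P_i$ into an $(s_i,t_i)$-walk $Q_i$, because an undirected subpath can be traversed either way, and in a DAG both subpaths run from $a$ to $b$. Both subpaths have length $\dist(a,b)$, so $Q_i$ has the same length as $P_i$, and hence is a path in $\ca{P}_i$.

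The exchange preserves the total number of times each element is used. Therefore $f(Q_1)f(Q_2)=f(P_1)f(P_2)$, and $Q_1\cap Q_2$, which is the set of elements used twice, is still $I$. Exchanging again restores $\pair{P_1,P_2}$. So the exchange is an involution on $\ca{S}$ that preserves monomials.

A fixed point would have $P_1[a,b]=P_2[a,b]$, and thus $P_1[a,b]\subseteq I\subseteq P_1[a,b]$. This is impossible, since $I$ has even size and a path has odd size. Hence the terms of the sum cancel two at a time.
\end{proof}

\begin{lemma}[Parity Formula]
\label{lem:formula}
We have
\begin{equation}
\label{eq:formula}
\Fdisj=F_1F_2+\sum_{z\in V\cup E}F_{1,z}F_{2,z}.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side expands to
\[\sum_{\pair{P_1,P_2}\in\ca{P}_1\times\ca{P}_2}\bigl(1+|P_1\cap P_2|\bigr)f(P_1)f(P_2).\]
Group the pairs by $I=P_1\cap P_2$. If $|I|$ is odd, the coefficient $1+|I|$ is zero in $\mathbb{F}$. If $|I|$ is even and positive, the group sums to zero by Lemma~\ref{lem:swap}. The remaining group, with $I=\emptyset$, sums to $\Fdisj$.
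\end{proof}

\subsection{2-DSP in Undirected Graphs and DAGs}

\begin{mainagain}
\mainstatement
\end{mainagain}

\begin{proof}
The algorithm assigns independent uniform values in $\mathbb{F}$ to the variables, and answers YES exactly when $\Fdisj$ is nonzero at this point.

If there is no solution, then $\Fdisj=0$ and the answer is NO. Otherwise, note that a solution is determined by its set of edges: in the graph on $V$ formed by these edges, $P_i$ is the component containing $s_i$. Different solutions therefore contribute different monomials, and $\Fdisj$ is a nonzero polynomial of degree less than $n$. By Proposition~\ref{prop:sz}, the algorithm errs with probability at most $n/|\mathbb{F}|\le n^{-c}$.

To evaluate $\Fdisj$, build $G_1$ and $G_2$. Let $L_i(v)$ be the sum of $f(P)$ over the $(s_i,v)$-paths of $G_i$, and let $R_i(v)$ be the same sum over its $(v,t_i)$-paths. Then $L_i(s_i)=R_i(t_i)=1$, and
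\[
L_i(v)=\sum_{u:\,(u,v)\in G_i}L_i(u)\,x_{uv}\quad(v\neq s_i),
\qquad
R_i(u)=\sum_{v:\,(u,v)\in G_i}x_{uv}\,R_i(v)\quad(u\neq t_i).
\]
One forward pass and one backward pass over a topological order of $G_i$ compute all these values in $O(m+n)$ time.

Since $G_i$ is acyclic, every walk in it is a path. So the parts of a path before and after a given element can be chosen independently, which gives
\[
F_i=L_i(t_i),\qquad F_{i,v}=L_i(v)R_i(v),\qquad F_{i,e}=L_i(u)\,x_e\,R_i(v)
\]
for every vertex $v$ and every edge $e$ that appears in $G_i$ as an arc $(u,v)$. An edge appears in $G_i$ in at most one direction, and $F_{i,e}=0$ if it does not appear. Equation~\eqref{eq:formula} now yields the value of $\Fdisj$ in $O(m+n)$ further operations.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Linear time detection of two disjoint shortest paths follows from one swap and the fact that paths have odd size. The proof still depends on a random evaluation, so it does not address the following question from \cite{AVW24}, whose planar case is settled in \cite{NZ26}.

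\begin{open}
Can the randomness be removed from Theorem~\ref{thm:main}?
\end{open}

Lemma~\ref{lem:swap} fails in general directed graphs, where a route from $a$ to $b$ cannot be exchanged with a route from $b$ to $a$. For example, if $G$ is a directed cycle and $s_1=t_2\neq s_2=t_1$, then there is only one pair of paths, and its overlap has size two.

\begin{open}
Does $\Fdisj$ have an arithmetic circuit of size $O(m+n)$ in every directed graph with positive edge weights?
\end{open}

\appendix

\section{Standard Reductions}
\label{app:reductions}

Two paths are sometimes called internally vertex-disjoint when they share only common endpoints, and sometimes when no vertex is internal to both. The following reduction extends Theorem~\ref{thm:main} to both conventions. Take $T=\{s_1,t_1\}\cap\{s_2,t_2\}$ for the first, and $T=\{s_1,t_1,s_2,t_2\}$ for the second.

\begin{proposition}[Shared Terminals]
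Given $T\subseteq V$, deciding whether some pair in $\ca{P}_1\times\ca{P}_2$ has all its common vertices in $T$ reduces in linear time to \DSP{} on a graph of the same type.
\end{proposition}

\begin{proof}
Add a second copy of each vertex of $T$. For each edge $(u,v)$ of $G$, join every copy of $u$ to every copy of $v$ by an edge of weight $\ell(u,v)$. The new graph has at most $2n$ vertices and $4m$ edges, and it is a DAG if $G$ is. The first terminal pair keeps the original vertices, and the second uses the new copies where they exist.

Walks in the new graph project to walks of the same length in $G$, and paths of $G$ lift with any choice of copies. So both terminal distances are unchanged. A vertex-disjoint solution in the new graph projects to a pair in $\ca{P}_1\times\ca{P}_2$ whose common vertices each have two copies, and hence lie in $T$. Conversely, given such a pair in $G$, lift $P_1$ using original vertices, and lift $P_2$ using the new copy at every vertex of $T$. The lifts are vertex-disjoint shortest paths.
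\end{proof}

\end{document}
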